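\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\numberwithin{equation}{section}

\newcommand{\subg}{\mathrm{Sub}_G}
\newcommand{\cosg}{\mathrm{Cos}_G}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cF}{\mathcal{F}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\interior}{int}
\def\dd{\mathrm{d}}

\begin{document}

\title[A short proof of unimodularity]{A Short Proof of the Unimodularity of Invariant Random Subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Biringer and Tamuz proved that if a closed subgroup $H$ of a locally
  compact, second countable group $G$ lies in the support of a
  conjugation invariant $\sigma$-finite measure, then $G/H$ carries an
  invariant measure. We give a short proof that uses no
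  disintegration. It exhibits a Haar measure of $H$ as a limit of
  measures on $G$ whose densities are symmetric under inversion, which
  forces the two modular functions to agree.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $G$ is a locally compact, second countable group with left
Haar measure $\ell$, and $\subg$ is its Chabauty space of closed
subgroups. Following~\cite{BT}, an \emph{invariant subgroup measure}
is a $\sigma$-finite Borel measure $\lambda$ on $\subg$ that is
preserved by conjugation. Its support $\supp\lambda$ consists of the
subgroups whose open neighborhoods all have positive, possibly
infinite, measure.

The probability measures of this kind are the \emph{invariant random
  subgroups} (IRSs) of Ab\'ert, Glasner and Vir\'ag~\cite{AGV};
see~\cite{Gelander} for a survey. Closed normal subgroups and lattices
give the basic examples, and in both cases the coset space has an
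invariant measure. Biringer and Tamuz showed that this is always so,
and our purpose is to give a simpler proof of their theorem.

\begin{theorem}[{\cite[Theorem 1.1]{BT}}]
  \label{thm:main}
  If $\lambda$ is an invariant subgroup measure and
  $H\in\supp\lambda$, then $G/H$ carries a nonzero $G$-invariant Radon
  measure.
\end{theorem}

We will need two textbook facts about Haar
measure~\cite[\S\S2.4, 2.6]{Folland}. Write $\mu_G$ for the modular
function of $G$, with the convention $\ell(S)=\mu_G(g)\ell(Sg)$. The
first fact is that $\mu_G$ is continuous and satisfies the
\emph{inversion formula}
\begin{equation}
  \label{eq:inversion}
  \int f(g^{-1})\,\dd\ell(g)=\int f(g)\,\mu_G(g)\,\dd\ell(g)
\end{equation}
for all Borel $f\geq0$. The second is \emph{Weil's criterion}: $G/H$
has a nonzero invariant Radon measure exactly when $\mu_G|_H=\mu_H$,
and this measure is then unique up to scale. In particular,
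Theorem~\ref{thm:main} shows that if $G$ is unimodular, then so is
every $H\in\supp\lambda$.

The idea of the proof is easiest to see when $H$ is normal. If $U$ is
a symmetric identity neighborhood, the set $HU=UH$ is preserved by
left translation by $H$ and also by inversion. So the restriction of
$\ell$ to $HU$ is left $H$-invariant and still
satisfies~\eqref{eq:inversion}. Shrinking $U$ and rescaling, one
obtains in the limit a Haar measure on $H$ that satisfies the
inversion formula with the function $\mu_G$. Hence $\mu_G|_H=\mu_H$.
When $H$ is not normal, $HU$ need not be symmetric, and we restore the
symmetry by averaging over nearby subgroups with respect to $\lambda$.

The only earlier proof that we know of is the one in~\cite{BT}. It
chooses Haar measures continuously on all closed subgroups
(Claim~A.2 there), disintegrates $\ell$ over each $H\backslash G$ in a
way that is Borel in $H$ (Proposition~2.1), and assembles the factor
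measures into a measure on the space of all cosets. This measure is
shown to be invariant (Propositions~3.2 and~B.1) and is disintegrated
once more. A closedness result (Lemma~A.3) then passes from almost
every $H$ to the whole support. Our proof works at a single
$H\in\supp\lambda$, and replaces these steps by one average and one
limit of measures on $G$.

Both ingredients have precedents. The symmetry of the average comes
from the involution $(L,g)\mapsto(g^{-1}Lg,g^{-1})$, which is used
in~\cite[\S5.2]{BT} to prove a mass transport principle and
corresponds to the exchange of roots in a unimodular random
graph~\cite{AL}. The average itself is a thickened and localized form
of the character $g\mapsto\lambda\{L:g\in L\}$ of an IRS of a
countable group; see Vershik~\cite{Vershik}. The passage to the limit
is modeled on the usual proof that Haar measure varies continuously on
$\subg$; see Bourbaki~\cite[Ch.~VIII, \S5]{Bourbaki}
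and~\cite[Claim~A.2]{BT}. None of these results is assumed below.

Theorem~\ref{thm:main} is proved in Sections~\ref{sec:average}
and~\ref{sec:proof}. Biringer and Tamuz also show that the invariant
measures can be chosen to depend measurably on $H$, and in
Section~\ref{sec:borel} we deduce this refinement from
Theorem~\ref{thm:main}. The appendix states the general facts from
topology and measure theory that we use.

\section{Thickened subgroups and a symmetric average}
\label{sec:average}

Fix an invariant subgroup measure $\lambda$, a subgroup
$H\in\supp\lambda$, and a compact neighborhood $B$ of the identity in
$G$. We construct measures on $G$ that satisfy the inversion formula
exactly, and that approximate a Haar measure on $H$.

\begin{proposition}
  \label{prop:average}
  There are Radon measures $m_1,m_2,\dots$ on $G$ with $m_n(B)=1$ and
  with the following properties.
  \begin{enumerate}
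  \item[(a)] $\int f(g^{-1})\,\dd m_n(g)=\int f\mu_G\,\dd m_n$ for all
    Borel $f\geq0$.
  \item[(b)] If $K$ is compact and disjoint from $H$, then $m_n(K)=0$
    for all large $n$.
  \item[(c)] If $K$ is compact, $W$ is open and $hK\subset W$ for some
    $h\in H$, then $m_n(K)\leq m_n(W)$ for all large $n$.
  \end{enumerate}
\end{proposition}

\begin{proof}
  Let $(U_n)$ be a decreasing basis of symmetric open neighborhoods of
  $1\in G$, and $(O_n)$ a decreasing basis of open neighborhoods of
  $H\in\subg$. As $\lambda$ is $\sigma$-finite, there is a
  $\lambda$-integrable Borel function $w\colon\subg\to(0,1]$. Put
  $w_n=w\cdot1_{O_n}$, and for $L\in\subg$ and $g\in G$ define
  \begin{align*}
    \psi_n(L,g)&=1_{LU_n}(g)\;w_n(L)\;w_n(g^{-1}Lg),\\
    \varphi_n(g)&=\int_{\subg}\psi_n(L,g)\,\dd\lambda(L).
  \end{align*}
  The condition $g\in LU_n$ says that $Lg$ meets $U_n$, so it is open
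  in $(L,g)$. Thus $\psi_n$ is Borel, and is positive on a
  neighborhood of $(H,1)$. Since $H\in\supp\lambda$, Tonelli's theorem
  gives $\int_B\varphi_n\,\dd\ell>0$. Also, $\varphi_n$ is bounded by
  $\int w\,\dd\lambda$. We may therefore define a Radon measure with
  $m_n(B)=1$ by
  $$\dd m_n=\frac{\varphi_n\,\dd\ell}{\int_B\varphi_n\,\dd\ell}.$$

  (a) The substitution $(L,g)\mapsto(g^{-1}Lg,g^{-1})$ exchanges the
  two weights in $\psi_n$. It also replaces the coset $Lg$ by its
  inverse $g^{-1}L$, which meets $U_n$ exactly when $Lg$ does. Hence
  $$\psi_n(g^{-1}Lg,g^{-1})=\psi_n(L,g).$$
  Integrating over $L$ and using the conjugation invariance of
  $\lambda$, we get $\varphi_n(g^{-1})=\varphi_n(g)$. Now
  apply~\eqref{eq:inversion} to $f\varphi_n$.

  (b) Choose a compact identity neighborhood $V$ with
  $KV\cap H=\emptyset$. For large $n$ we have $U_n\subset V$, and
  every $L\in O_n$ misses the compact set $KV$. Then $LU_n$ misses $K$
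  for every $L\in O_n$, so $\varphi_n$ vanishes on $K$.

  (c) The set $\{x\in G:xK\subset W\}$ is open and meets $H$. So for
  large $n$, every $L\in O_n$ contains some $x$ with $xK\subset W$.
  Since $x\in L$, we have $\psi_n(L,xg)=\psi_n(L,g)$ for all $g$, and
  therefore
  $$\int_K\psi_n(L,g)\,\dd\ell(g)=\int_{xK}\psi_n(L,g)\,\dd\ell(g)
    \leq\int_W\psi_n(L,g)\,\dd\ell(g).$$
  The two outer terms do not involve $x$, and both vanish if
  $L\notin O_n$. Integrating them over $L$ gives (c).
\end{proof}

\section{The proof of Theorem~\ref{thm:main}}
\label{sec:proof}

Let $(m_n)$ be as in Proposition~\ref{prop:average}. Every $g\in G$
has a compact neighborhood $K$ such that $m_n(K)\leq1$ for all large
$n$. For $g\notin H$ this follows from (b), and for $g\in H$ it
follows from (c) with $h=g^{-1}$ and $W=\interior B$. So the $m_n$ are
uniformly bounded on each compact set. After passing to a subsequence,
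they converge vaguely to a Radon measure $m$ (Fact~\ref{fact:vague}).

We claim that $m$ is a left Haar measure on $H$. It is nonzero because
$m(B)\geq\limsup m_n(B)=1$, and it is supported in $H$ by (b). To see
that it is invariant, take $h\in H$, a compact set $K$, and any
compact neighborhood $C$ of $hK$. Choose a compact neighborhood $K'$
of $K$ with $hK'\subset\interior C$. By (c),
$$m(K)\leq\liminf_n m_n(K')\leq\limsup_n m_n(C)\leq m(C).$$
Taking the infimum over $C$ gives $m(K)\leq m(hK)$. The same
inequality for $h^{-1}$ and $hK$ gives equality, and the claim follows
by regularity.

Now let $f\geq0$ be continuous and compactly supported on $G$. Using
first the inversion formula for the group $H$, and then the limit of
(a), we find
$$\int_H f\mu_H\,\dd m=\int_H f(h^{-1})\,\dd m(h)=\int_H f\mu_G\,\dd m.$$
So $\mu_H=\mu_G$ holds $m$-almost everywhere. Both functions are
continuous and $m$ has full support in $H$, so they agree on all of
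$H$. The theorem follows from Weil's criterion. \qed

\section{Measurable families of invariant measures}
\label{sec:borel}

Let $X$ be the space of nonempty closed subsets of $G$ with the Fell
topology, and let $\cosg\subset X$ be the set of cosets of closed
subgroups. The following statement contains~\cite[Theorem~3.1]{BT}. It
holds because the invariant measure on $G/H$, once it is known to
exist, is unique up to scale.

\begin{theorem}
  \label{thm:borel}
  For every invariant subgroup measure $\lambda$ there is a Borel
  family $(\nu^H)_{H\in\subg}$ of Radon measures on $\cosg$ such that,
  whenever $H\in\supp\lambda$, the measure $\nu^H$ is nonzero,
  $G$-invariant and concentrated on $G/H\subset\cosg$.
\end{theorem}

\begin{proof}
  For compact $K\subset G$, let $[K]\subset X$ be the compact set of
  all closed sets that meet $K$. Every point of $X$ has a neighborhood
  of this form. The inclusion $G/H\to X$ is continuous, and the
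  preimage of $[K]$ is the compact set $KH/H$. So the inclusion is
  proper, and identifies $G/H$ with a closed subspace of $X$.

  Note that $BH/H$ is compact and has nonempty interior in $G/H$. By
  Theorem~\ref{thm:main} and the uniqueness in Weil's criterion, for
  each $H\in\supp\lambda$ there is therefore exactly one Radon measure
  $\nu=\nu^H$ on $X$ such that
  $$\nu\text{ is $G$-invariant},\qquad \nu([B])=1,\qquad
    \nu\big(X\setminus(G/H)\big)=0.$$

  These conditions define a Borel set of pairs
  $(H,\nu)\in\supp\lambda\times\cM(X)$. Indeed, the first is closed.
  The other two are Borel by Fact~\ref{fact:borel}(i), where for the
  third we use that $\{(H,gH):H\in\subg,\ g\in G\}$ is
  $\sigma$-compact, being a continuous image of $\subg\times G$. Thus
  $H\mapsto\nu^H$ has a Borel graph, and is Borel by
  Fact~\ref{fact:borel}(ii). Finally, set $\nu^H=0$ outside the closed
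  set $\supp\lambda$, and restrict all the measures to the
  $\sigma$-compact set $\cosg$.
\end{proof}

\appendix

\section{Standard facts on closed sets and Radon measures}

The \emph{Fell topology}~\cite{Fell} on the set $\cF$ of closed
subsets of $G$ is generated by the sets $\{F:F\cap V\neq\emptyset\}$
with $V$ open, and $\{F:F\cap K=\emptyset\}$ with $K$ compact. It is
compact and metrizable, and the map $(a,F,b)\mapsto aFb$ from
$G\times\cF\times G$ to $\cF$ is continuous. The subset $\subg$ is
closed, and its induced topology is the \emph{Chabauty topology}. The
space $X=\cF\setminus\{\emptyset\}$ is locally compact and second
countable.

For a locally compact, second countable Hausdorff space $Y$, let
$\cM(Y)$ be the set of Radon measures on $Y$. It carries the
\emph{vague topology}, in which $m_n\to m$ when
$\int f\,\dd m_n\to\int f\,\dd m$ for every continuous, compactly
supported $f$. This makes $\cM(Y)$ a Polish space. For this and for
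the first assertion below, see~\cite[Theorem~A2.3]{Kallenberg}; the
inequalities follow from Urysohn's lemma.

\begin{fact}
  \label{fact:vague}
  A sequence in $\cM(Y)$ that is uniformly bounded on each compact set
  has a convergent subsequence. If $m_n\to m$, then
  $m(V)\leq\liminf m_n(V)$ for open $V$, and $m(K)\geq\limsup m_n(K)$
  for compact $K$.
\end{fact}

The next fact is needed only in Section~\ref{sec:borel}. Part (i)
follows from the case of rectangles by the monotone class theorem,
after exhausting $Y$ by compact sets. Part (ii)
is~\cite[Theorem~14.12]{Kechris}.

\begin{fact}
  \label{fact:borel}
  \textup{(i)} If $Z$ is Polish and $S\subset Z\times Y$ is Borel,
  then $(z,\nu)\mapsto\nu\{y:(z,y)\in S\}$ is a Borel function on
  $Z\times\cM(Y)$.

  \textup{(ii)} A map between Polish spaces whose graph is Borel is a
  Borel map.
\end{fact}

\begin{thebibliography}{99}

\bibitem{AGV} M.~Ab\'ert, Y.~Glasner and B.~Vir\'ag, \emph{Kesten's
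    theorem for invariant random subgroups}, Duke Math. J.
  \textbf{163} (2014), 465--488.

\bibitem{AL} D.~Aldous and R.~Lyons, \emph{Processes on unimodular
    random networks}, Electron. J. Probab. \textbf{12} (2007),
  1454--1508.

\bibitem{BT} I.~Biringer and O.~Tamuz, \emph{Unimodularity of
    invariant random subgroups}, Trans. Amer. Math. Soc. \textbf{369}
  (2017), 4043--4061. Statements are numbered as in arXiv:1402.1042.

\bibitem{Bourbaki} N.~Bourbaki, \emph{Integration II, Chapters 7--9},
  Springer, 2004.

\bibitem{Fell} J.~M.~G.~Fell, \emph{A Hausdorff topology for the
    closed subsets of a locally compact non-Hausdorff space}, Proc.
  Amer. Math. Soc. \textbf{13} (1962), 472--476.

\bibitem{Folland} G.~B.~Folland, \emph{A course in abstract harmonic
    analysis}, CRC Press, 1995.

\bibitem{Gelander} T.~Gelander, \emph{A view on invariant random
    subgroups and lattices}, arXiv:1807.06979.

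\bibitem{Kallenberg} O.~Kallenberg, \emph{Foundations of modern
    probability}, 2nd ed., Springer, 2002.

\bibitem{Kechris} A.~S.~Kechris, \emph{Classical descriptive set
    theory}, Springer, 1995.

\bibitem{Vershik} A.~M.~Vershik, \emph{Nonfree actions of countable
    groups and their characters}, J. Math. Sci. \textbf{174} (2011),
  1--6.

\end{thebibliography}

\end{document}
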